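\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\acd}{\mathsf{acd}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}

\begin{document}

\title[A short proof of the Hung--Tiep theorem]
{The average character degree\\ and a short proof of the Hung--Tiep theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hung and Tiep strengthened the It\^o--Michler theorem by finding, for each
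prime $p$, the optimal bound on an average of character degrees that forces a
finite group to have a normal Sylow $p$-subgroup. Their proof depends on a
case-by-case construction of extendible characters of the finite simple groups.
We give a short proof, valid for all primes at once, which needs no such
construction.
\end{abstract}

\maketitle

\section{Introduction}

By the It\^o--Michler theorem \cite{Ito,Michler}, a finite group without a
normal Sylow $p$-subgroup has an irreducible character of degree divisible by
the prime $p$. Hung and Tiep \cite{HT1,HT2} made this quantitative, using a
variant of the average character degree studied by Isaacs, Loukaki, and
Moret\'o \cite{ILM}. For a finite group $G$, put
\[
\Irr_p(G):=\{\chi\in\Irr(G) : \chi(1)=1 \text{ or } p\mid\chi(1)\},
\qquad
\acd_p(G):=\frac{\sum_{\chi\in\Irr_p(G)}\chi(1)}{|\Irr_p(G)|}.
\]
Write $\ell(p)$ for the least integer $\ell\geq1$ that makes $\ell p+1$ a prime
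power. Our purpose is to give a simpler proof of the following result, which is
\cite[Theorem~1]{HT2}.

\begin{MainTheorem}[Hung--Tiep]\label{main}
If $G$ is a finite group and $p$ is a prime such that
\[
\acd_p(G)<b_p:=\frac{2\ell(p)p}{\ell(p)p+1},
\]
then a Sylow $p$-subgroup of $G$ is normal.
\end{MainTheorem}

As observed in \cite{HT2}, the constant cannot be increased. For
$q=\ell(p)p+1$, the Frobenius group $\FF_q\rtimes\FF_q^\times$ has $q-1$ linear
characters and one further irreducible character, of degree $q-1$, so its
average is exactly $b_p$.

Hung and Tiep treat $p=2$ in \cite{HT1} and odd primes in \cite{HT2}, and we
know of no other proof. They first show that $G$ is $p$-solvable, and then that
$\bO^{p'}(G)$ is solvable. These steps rest on two theorems
\cite[Theorems~3.1 and~3.2]{HT2} which provide, for each non-abelian simple
group $S$, characters that have certain divisibility properties and extend to
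their inertia subgroups in $\Aut(S)$. The characters are found family by
family, by means of Deligne--Lusztig theory. Extendible characters have a
similar role in earlier work on average degrees, such as \cite{MN}.

Our point is that extendibility is much more than the problem requires. Let
$N$ be a non-abelian minimal normal subgroup of $G$. A character
$\theta\in\Irr(N)$ extends to its inertia subgroup precisely when it occurs
with multiplicity $1$ in $\chi_N$ for some $\chi\in\Irr(G)$. We show that any
positive multiplicity \emph{smaller than $\theta(1)$} is enough. Such a
multiplicity occurs for \emph{every} non-principal $\theta$ that comes from a
single simple factor $S$ of $N$, because $\Out(S)$ has a cyclic subgroup of
small index. So we need not know what $\theta$ is, and the two preliminary
solvability theorems can be dispensed with.

The classification of finite simple groups is used twice. The first use is the
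It\^o--Michler theorem, in the form stated in the first sentence above. That
statement is a special case of Theorem~\ref{main}, and it is also used in
\cite{HT2}. The second is Lemma~\ref{lemma-out}, which follows from a four-row
table comparing $\Out(S)$ with the Landazuri--Seitz bounds \cite{LS}. The
inductive set-up and the treatment of abelian minimal normal subgroups are
those of Hung and Tiep, in shortened form. No result of \cite{HT1} or
\cite{HT2} is assumed.

\section{Preliminaries}

Our notation follows \cite{Isaacs}; in particular, $I_G(\theta)$ is the inertia
subgroup of $\theta$. We use Clifford's theorem and the Clifford correspondence
\cite[Theorems~6.2 and~6.11]{Isaacs} freely. If $K\unlhd X$ with $X/K$ cyclic
and $\alpha\in\Irr(K)$ is $X$-invariant, then every irreducible character of
$X$ above $\alpha$ is an extension of $\alpha$
\cite[Corollaries~11.22 and~6.17]{Isaacs}. We also recall that non-principal
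irreducible characters of non-abelian simple groups have degree at least $3$
\cite[Problem~3.3]{Isaacs}.

Part (i) of the first lemma is a version of \cite[Lemma~2.2]{HT2}. Part (ii)
replaces the counts in \cite[Proposition~2.3(i)]{HT1} and
\cite[Lemma~4.1]{HT2}, both of which rely on extendibility.

\begin{lemma}\label{lemma-count}
Suppose that $\acd_p(G)<b\leq2$, and let $N\unlhd G$ with $N\leq G'$.
\begin{enumerate}[\rm(i)]
\item We have $\acd_p(G/N)<b$.
\item If $\chi_1,\ldots,\chi_s\in\Irr(G)$ have degrees divisible by $p$ and
pairwise distinct restrictions to $N$, then
\[
\sum_{i=1}^s\frac{\chi_i(1)-b}{[(\chi_i)_N,(\chi_i)_N]}<b-1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $\acd_p(G)<b$ is equivalent to
\begin{equation}\label{eq-sum}
\sum_{\chi\in\Irr(G),\ p\mid\chi(1)}(\chi(1)-b)<(b-1)[G:G'],
\end{equation}
in which no summand is negative. Passing to $G/N$ can only remove summands, and
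it does not change the right-hand side. This gives (i).

The group $L$ of linear characters of $G$ acts on $\Irr(G)$ by multiplication.
Each $\lambda\in L$ is trivial on $N$, and hence is a constituent of $(1_N)^G$.
So the stabilizer of $\chi\in\Irr(G)$ in $L$ has order
\[
\sum_{\lambda\in L}[\lambda\chi,\chi]\leq[(1_N)^G\chi,\chi]
=[(\chi_N)^G,\chi]=[\chi_N,\chi_N].
\]
Thus the orbit of $\chi$ has at least $[G:G']/[\chi_N,\chi_N]$ members, all of
which restrict to $\chi_N$. In particular, the orbits of
$\chi_1,\ldots,\chi_s$ are disjoint. Keeping only these orbits in
\eqref{eq-sum} and dividing by $[G:G']$, we get (ii).
\end{proof}

\begin{lemma}\label{lemma-index}
Let $N\unlhd G$, and let $P$ be a Sylow $p$-subgroup of $G$ with $PN\unlhd G$.
If $\theta\in\Irr(N)$ is not $P$-invariant, then $p$ divides $[G:I_G(\theta)]$.
\end{lemma}

\begin{proof}
Every subgroup of $G/N$ of index prime to $p$ contains $PN/N$, the unique Sylow
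$p$-subgroup of $G/N$.
\end{proof}

\section{Non-abelian minimal normal subgroups}

We need one numerical fact about simple groups. It is checked in
Section~\ref{section-out}.

\begin{lemma}\label{lemma-out}
Let $S$ be a non-abelian finite simple group, and let $m(S)$ be the least
degree of a non-principal irreducible character of $S$. Then $\Out(S)$ has a
cyclic subgroup of index less than $m(S)$.
\end{lemma}

\begin{proposition}\label{prop-nonabelian}
Let $N$ be a non-abelian minimal normal subgroup of $G$, and let $P$ be a Sylow
$p$-subgroup of $G$. If $PN\unlhd G$ and $[N,P]\neq1$, then some
$\chi\in\Irr(G)$ satisfies
\[
p\mid\chi(1)\qquad\text{and}\qquad\chi(1)\geq[\chi_N,\chi_N]+2.
\]
\end{proposition}

\begin{proof}
(i) Choose $x\in P$ and a simple direct factor $S$ of $N$ that is not
centralized by $x$, and write $N=S\times M$. We consider characters
$\theta=\alpha\times1_M$ with $1_S\neq\alpha\in\Irr(S)$. As $S$ is the only
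simple factor of $N$ not contained in $\Ker(\theta)$, the group $I_G(\theta)$
normalizes $S$. We claim that $\alpha$ can be chosen so that
\begin{equation}\label{eq-theta}
\theta^x\neq\theta\qquad\text{or}\qquad p\mid\theta(1).
\end{equation}
If $S^x\neq S$, any $\alpha\neq 1_S$ will do. Otherwise, let
$X:=S\langle x\rangle$. A normal $p$-subgroup of $X$ meets $S$ trivially, so it
centralizes $S$ and cannot contain $x$. Hence $X$ has no normal Sylow
$p$-subgroup, and the It\^o--Michler theorem gives $\xi\in\Irr(X)$ with
$p\mid\xi(1)$. Let $\alpha$ be an irreducible constituent of $\xi_S$. Since
$X/S$ is cyclic, we have $\alpha\neq1_S$, and either $\alpha^x\neq\alpha$ or
$\xi_S=\alpha$. This proves the claim.

Fix such a $\theta$, and put $T:=I_G(\theta)$ and $t:=[G:T]$. By
\eqref{eq-theta} and Lemma~\ref{lemma-index}, $p$ divides $t\theta(1)$.

\smallskip
(ii) Let $C:=\bC_T(S)$. Then $N\leq SC=S\times C\unlhd T$, and $T/SC$ embeds in
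$\Out(S)$. Intersecting its image with the subgroup from Lemma~\ref{lemma-out},
we obtain a cyclic subgroup $U/SC$ of $T/SC$ with
\[
[T:U]<m(S)\leq\theta(1).
\]
The character $\alpha\times1_C$ of $SC$ is a $T$-invariant extension of
$\theta$. As $U/SC$ is cyclic, it extends further to some $\varphi\in\Irr(U)$.
Let $\psi$ be an irreducible constituent of $\varphi^T$. Since
$(\varphi^T)_N=[T:U]\theta$, we have $\psi_N=e\theta$ with
$1\leq e<\theta(1)$.

Now $\chi:=\psi^G$ is irreducible, and $\chi_N$ is $e$ times the sum of the $t$
conjugates of $\theta$. Therefore $\chi(1)=te\theta(1)$ is divisible by $p$,
and
\[
\chi(1)-[\chi_N,\chi_N]=te(\theta(1)-e)\geq\theta(1)-1\geq2.\qedhere
\]
\end{proof}

\section{Normality of Sylow $p$-subgroups}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $b:=b_p$, and note that $b<2$. Let $G$ be a counterexample of least
order, let $P$ be a Sylow $p$-subgroup of $G$, and put $H:=\bN_G(P)<G$. Since
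$G$ is not abelian, it has a minimal normal subgroup $N\leq G'$. By
Lemma~\ref{lemma-count}(i) and the choice of $G$, we have $PN\unlhd G$, and so
$G=NH$ by the Frattini argument. In particular, $N\nleq H$ and $[N,P]\neq1$.

If $N$ is non-abelian, we apply Lemma~\ref{lemma-count}(ii) to the character
$\chi$ of Proposition~\ref{prop-nonabelian} and reach the contradiction
\[
1\leq\frac{\chi(1)-b}{[\chi_N,\chi_N]}<b-1<1.
\]

Hence $N$ is abelian, of prime power order. Its subgroups $N\cap H$ and $[N,P]$
are normalized by $NH=G$, so $N\cap H=1$ and $[N,P]=N$. Let
$\theta_1,\ldots,\theta_s$ represent the $G$-orbits on
$\Irr(N)\smallsetminus\{1_N\}$, and let $t_1,\ldots,t_s$ be the orbit sizes. As
$[N,P]=N$, no $\theta_i$ is $P$-invariant, and thus $p\mid t_i$ by
Lemma~\ref{lemma-index}. The map $nh\mapsto\theta_i(n)$ is a linear character
of $I_G(\theta_i)=N\rtimes I_H(\theta_i)$. It induces a character
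$\chi_i\in\Irr(G)$ whose restriction to $N$ is the sum of the orbit of
$\theta_i$. So $\chi_i(1)=[(\chi_i)_N,(\chi_i)_N]=t_i$, and
Lemma~\ref{lemma-count}(ii) becomes
\begin{equation}\label{eq-orbits}
\sum_{i=1}^s\Bigl(1-\frac{b}{t_i}\Bigr)<b-1.
\end{equation}

If $s=1$, then $t_1+1=|N|$ is a prime power, whence $t_1\geq\ell(p)p$. This
gives
\[
1-\frac{b}{t_1}\geq1-\frac{2}{\ell(p)p+1}=b-1,
\]
contrary to \eqref{eq-orbits}. If $s\geq2$, then \eqref{eq-orbits} yields
$2(1-b/p)<b-1$, that is, $b>3p/(p+2)$. For $p\geq5$ this is impossible because
$b<2$, and for $p\in\{2,3\}$ it is impossible because $b=2p/(p+1)$.
\end{proof}

\section{Proof of Lemma~\ref{lemma-out}}\label{section-out}

Since $m(S)\geq3$, a cyclic subgroup of index at most $2$ always suffices. This
settles the alternating groups, the sporadic groups, and the Tits group, for
which $|\Out(S)|$ divides $4$.

Let $S$ be of Lie type. In the notation of \cite[Table~5, p.~xvi]{Atlas}, we
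have $|\Out(S)|=dfg$, where the factors account for the diagonal, field, and
graph automorphisms. The field automorphisms give a cyclic subgroup of order
$f$, so it is enough to show that $dg<m(S)$. According to that table, $dg\leq2$
outside the families listed below, and within them $dg$ is bounded as in the
middle column.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
S & dg\text{ is at most} & m(S)\text{ is at least}\\ \hline
\PSL_n(q),\ n\geq3 & 2(q-1) & q^{n-1}-1\\
\PSU_n(q),\ n\geq3,\ (n,q)\neq(3,2) & q+1 & (q^n-q)/(q+1)\\
\mathrm{P}\Omega^{\pm}_{2n}(q),\ n\geq4 & 24 & (q^{n-1}+1)(q^{n-2}-1)\\
E_6(q),\ {}^2\!E_6(q) & 6 & q^9(q^2-1)
\end{array}
\]
The last column follows from the Landazuri--Seitz lower bounds for the degrees
of nontrivial projective representations \cite{LS}; see
\cite[Theorem~5.3.9 and Table~5.3.A]{KL}. In these families, those bounds
exclude only $\PSL_3(2)$, $\PSL_3(4)$, $\PSU_4(2)$, $\PSU_4(3)$, and
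$\mathrm{P}\Omega_8^+(2)$. For these five groups $m(S)$ is $3$, $20$, $5$,
$21$, and $28$, respectively \cite{Atlas}, so the last column is valid for them
too.

In each row the last entry exceeds the middle one. In the first row,
$q^2-1>2(q-1)$. In the second, the last entry is at least $q^2-q>q+1$ if
$q\geq3$, and at least $14/3>3$ if $q=2$. In the third and fourth rows it is at
least $27$. \qed

\subsection*{Final remarks}
The solvability criterion \cite[Theorem~2]{HT2} and the extendibility results
\cite[Theorems~3.1 and~3.2]{HT2} are of independent interest. The argument
above bypasses them and does not reprove them. What makes this possible is the
inequality $b_p<2$: to rule out a non-abelian minimal normal subgroup, we only
had to push the average up to $2$, and not up to the larger thresholds in that
criterion.

\begin{thebibliography}{99}

\bibitem{Atlas}
J.\,H. Conway, R.\,T. Curtis, S.\,P. Norton, R.\,A. Parker, and R.\,A. Wilson,
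\emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{HT1}
N.\,N. Hung and P.\,H. Tiep, Irreducible characters of even degree and normal
Sylow $2$-subgroups, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{162}
(2017), 353--365; arXiv:1606.05807.

\bibitem{HT2}
N.\,N. Hung and P.\,H. Tiep, The average character degree and an improvement of
the It\^o--Michler theorem, \emph{J. Algebra} \textbf{550} (2020), 86--107;
arXiv:1904.03574. (Results are numbered as in the arXiv version.)

\bibitem{Isaacs}
I.\,M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press,
New York, 1976.

\bibitem{ILM}
I.\,M. Isaacs, M. Loukaki, and A. Moret\'o, The average degree of an
irreducible character of a finite group, \emph{Israel J. Math.} \textbf{197}
(2013), 55--67.

\bibitem{Ito}
N. It\^o, Some studies on group characters, \emph{Nagoya Math. J.} \textbf{2}
(1951), 17--28.

\bibitem{KL}
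P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite
Classical Groups}, London Math. Soc. Lecture Note Ser. \textbf{129}, Cambridge
University Press, Cambridge, 1990.

\bibitem{LS}
V. Landazuri and G.\,M. Seitz, On the minimal degrees of projective
representations of the finite Chevalley groups, \emph{J. Algebra} \textbf{32}
(1974), 418--443.

\bibitem{Michler}
G.\,O. Michler, Brauer's conjectures and the classification of finite simple
groups, in: \emph{Representation Theory II} (Ottawa, 1984), Lecture Notes in
Math. \textbf{1178}, Springer, Berlin, 1986, 129--142.

\bibitem{MN}
A. Moret\'o and H.\,N. Nguyen, On the average character degree of finite
groups, \emph{Bull. Lond. Math. Soc.} \textbf{46} (2014), 454--462.

\end{thebibliography}

\end{document}
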